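\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\So}{\bar{\mathcal{S}}_0}
\newcommand{\Sa}{\bar{\mathcal{S}}_0^{\alpha}}
\newcommand{\js}{\llbracket\sigma\rrbracket}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Three-Dimensional Transmission MEMS Model]{Energy Minimizers for a Three-Dimensional Free Boundary Transmission Model of an Electrostatically Actuated Plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free boundary transmission problem describing a clamped dielectric plate of positive thickness above a ground plate is studied in two and three space dimensions, contact being allowed. The total energy is shown to attain its minimum for all values of the parameters. Every local minimizer is proved to have a H\"older continuous gradient and to solve a fourth-order variational inequality with an explicit electrostatic force. Such stationary states had previously been constructed in two dimensions, under a restriction on the stretching coefficient or on the permittivities.
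\end{abstract}

\maketitle

\section{Introduction}

We study equilibria of the model for a microelectromechanical system (MEMS) proposed by Lauren\c{c}ot and Walker in \cite{LW18}, where a dielectric elastic plate of thickness $d>0$ hangs over a rigid ground plate. Let $n\in\{1,2\}$ and let $D\subset\R^n$ be a bounded Lipschitz domain. The case $n=2$ is the actual three-dimensional device, while $n=1$ describes a cross-section. The ground plate is $D\times\{-H\}$ with $H>0$, and the lower face of the clamped elastic plate is the graph of a function in
\[
\So:=\{u\in H_0^2(D)\,:\,u\ge -H \text{ in } D\}\,.
\]
A deflection $u\in\So$ determines the gap and the plate,
\begin{align*}
\Omega_1(u)&:=\{(x,z)\in D\times\R\,:\,-H<z<u(x)\}\,,\\
\Omega_2(u)&:=\{(x,z)\in D\times\R\,:\,u(x)<z<u(x)+d\}\,,
\end{align*}
their interface $\Sigma(u):=\{(x,u(x))\,:\,x\in D,\ u(x)>-H\}$, and the whole device $\Omega(u):=\Omega_1(u)\cup\Sigma(u)\cup\Omega_2(u)$. The two plates touch on the \emph{coincidence set}
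\[
\mathcal{C}(u):=\{x\in D\,:\,u(x)=-H\}\,,
\]
which need not be empty. The total energy $E:=E_m+E_e$ has a mechanical and an electrostatic part,
\begin{align*}
E_m(u)&:=\frac{\beta}{2}\|\Delta u\|_{L_2(D)}^2+\Big(\frac{\tau}{2}+\frac{a}{4}\|\nabla u\|_{L_2(D)}^2\Big)\|\nabla u\|_{L_2(D)}^2\,,\\
E_e(u)&:=-\frac12\int_{\Omega(u)}\sigma_u|\nabla\psi_u|^2\,\rd(x,z)\,,
\end{align*}
where $\beta>0$ and $a,\tau\ge0$. The permittivity $\sigma_u$ equals $\sigma_1>0$ for $z<u(x)$ and $\sigma_2>0$ for $z>u(x)$, and we put $\js:=\sigma_1-\sigma_2$. The potential $\psi_u\in h_u+H_0^1(\Omega(u))$ is the variational solution to
\begin{equation}\label{psi}
\dv(\sigma_u\nabla\psi_u)=0\ \text{ in }\ \Omega(u)\,,\qquad \psi_u=h_u\ \text{ on }\ \partial\Omega(u)\,.
\end{equation}
This formulation contains the transmission conditions: $\psi_u$ and the normal component of $\sigma_u\nabla\psi_u$ do not jump across $\Sigma(u)$. As in \cite{LW22}, the boundary values are $h_u(x,z):=\zeta(z-u(x)+1)$, where, for some $V>0$,
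\begin{equation}\label{zeta}
\zeta\in C^2(\R)\,,\qquad \zeta=0\ \text{ on }(-\infty,1]\,,\qquad \zeta=V\ \text{ on }[1+d,\infty)\,.
\end{equation}
We write $\psi_{u,i}$ for the restriction of $\psi_u$ to $\Omega_i(u)$ and set
\[
\nn:=\frac{(-\nabla u,1)}{\sqrt{1+|\nabla u|^2}}\,,\qquad \partial_\nn:=\nn\cdot\nabla\,,\qquad \nabla_T:=\nabla-\nn\,\partial_\nn\,.
\]
Whenever the traces make sense, the electrostatic force at $x\in D$ is
\begin{equation}\label{g}
\begin{split}
g(u)(x):=\,&\frac{\sigma_2}{2}|\nabla\psi_{u,2}|^2(x,u(x)+d)\\
&-\frac{\js}{2}\Big(|\nabla_T\psi_{u,2}|^2+\frac{\sigma_2}{\sigma_1}|\partial_\nn\psi_{u,2}|^2\Big)(x,u(x))\,.
\end{split}
\end{equation}

Our purpose is to construct minimizers of $E$ and to show that they balance this force. For $n=2$, the force was obtained in \cite{LW18} by a formal computation. For $n=1$, Lauren\c{c}ot and Walker proved the piecewise $H^2$-regularity of $\psi_u$ in \cite{LW21} and deduced the following result.

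\begin{theorem}{\bf\cite[Theorem~1.2]{LW22}}\label{T0}
Let $n=1$, assume \eqref{zeta}, and suppose that $a>0$ or $\js<0$. Then $E$ attains its minimum on $\So$. Each minimizer $u_*$ satisfies $g(u_*)\in L_2(D)$ and the variational inequality \eqref{VI} below. If $\js<0$, then $u_*\le0$.
\end{theorem}

We remove the condition on $a$ and $\js$ as well as the restriction to $n=1$. Set $\delta(x):=\mathrm{dist}(x,\partial D)$, and call $D$ \emph{regular} if it is an interval, a rectangle, or a planar domain of class $C^3$. Local minimizers are understood with respect to the $H^2(D)$-topology of $\So$.

\begin{theorem}\label{T1}
Let $n\in\{1,2\}$, let $D\subset\R^n$ be a bounded Lipschitz domain, and assume \eqref{zeta}. The following statements hold for all $\beta,\sigma_1,\sigma_2>0$ and $a,\tau\ge0$.
\begin{itemize}
\item[(a)] The energy $E$ attains its minimum on $\So$.
\item[(b)] Every local minimizer $u_*$ of $E$ on $\So$ belongs to $C^{1+\alpha}(\bar D)\cap H^3_{loc}(D)$ for some $\alpha\in(0,1)$. The force $g(u_*)$ is well defined and locally H\"older continuous in $D$, and $\delta^2g(u_*)$ is bounded. If $D$ is regular, then $g(u_*)$ is H\"older continuous on $\bar D$.
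\item[(c)] Every local minimizer $u_*$ is an $H^2$-weak solution to
\[
\beta\Delta^2u_*-\big(\tau+a\|\nabla u_*\|_{L_2(D)}^2\big)\Delta u_*+\partial\mathbb{I}_{\So}(u_*)\ni-g(u_*)\,,
\]
where $\mathbb{I}_{\So}$ is the indicator function of $\So$. This means that, for all $w\in\So$,
\begin{equation}\label{VI}
\begin{split}
\int_D\Big\{\beta\Delta u_*\,\Delta(w-u_*)+\big(\tau+a\|\nabla u_*\|_{L_2(D)}^2\big)&\nabla u_*\cdot\nabla(w-u_*)\Big\}\,\rd x\\
&\ge-\int_Dg(u_*)(w-u_*)\,\rd x\,.
\end{split}
\end{equation}
\end{itemize}
\end{theorem}

The right-hand side of \eqref{VI} is finite by Hardy's inequality \cite[Theorem~1.4.4.4]{Gr85},
\begin{equation}\label{hardy}
\|\delta^{-2}\vartheta\|_{L_2(D)}\le c\|\vartheta\|_{H^2(D)}\,,\qquad\vartheta\in H_0^2(D)\,.
\end{equation}

For $n=1$, the new points are the existence of minimizers when $a=0$ and $\js\ge0$, and the regularity in~(b). Inequality \eqref{VI} for a given minimizer already follows from \cite[Theorem~2.1]{LW22} in that dimension. For $n=2$, the whole theorem is new to our knowledge. The related variational results \cite{ARMA20,LW20,LNW22}, in which the dielectric layer lies on the ground plate, concern $n=1$. The stationary states found for $n=2$ in \cite{LW16,Nik21} are for plates without thickness and for small voltages, and have no contact.

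Two obstacles have to be overcome. The first is coercivity when $a=0$. In \cite{LW22} it is circumvented by a penalization taken from \cite{LNW22} and a comparison argument, which needs $g\ge0$. We show instead that $-E_e(u)$ grows at most linearly in $\|\Delta u\|_{L_2(D)}$, so that $E$ is always coercive.

The second, more serious, obstacle is specific to $n=2$. Functions in $H^2(D)$ then need not be Lipschitz continuous. The theory of \cite{LW21} is not available, and there is no apparent way to define \eqref{g} on all of $\So$. We therefore prove that minimizers are regular \emph{before} deriving any equation for them. A capacity estimate in $\R^3$ shows that modifying $u$ on a disc of radius $r$ changes $E_e(u)$ by $O(r^{1/4})$ (Section~\ref{S2}). This suffices for Widman's hole-filling technique \cite{Wi71}, which we adapt to the constraint and which gives $u_*\in C^{1+\alpha}(\bar D)$ (Section~\ref{S3}). At such deflections, the gradient estimates for composite media due to Li and Vogelius \cite{LV00} control $\nabla\psi_u$ even at contact points, and $g(u)$ can be identified as the derivative of $E_e$ (Section~\ref{S4}). The pieces are assembled in Section~\ref{S5}.

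\begin{remark}
The last assertion of Theorem~\ref{T0} rests on a comparison principle that clamped plates do not enjoy in general. We make no claim on the sign of $u_*$ for $n=2$.
\end{remark}

Throughout, \eqref{zeta} is assumed and functions in $H_0^2(D)$ are extended by zero to $\R^n$. Recall that $H^2(\R^n)$ embeds in $C^{1/2}(\R^n)\cap W_4^1(\R^n)$, and that $\|\Delta u\|_{L_2}=\|\nabla^2u\|_{L_2}$ is an equivalent norm on $H_0^2(D)$. Constants $c$ depend only on the data of the problem unless indicated otherwise.

\section{Growth and Continuity of the Electrostatic Energy}\label{S2}

This section collects the properties of $E_e$ which require no regularity beyond $u\in\So$. We work in the cylinder $Z:=D\times\R$, extend functions in $H_0^1(\Omega(u))$ by zero, and regard $\A(u):=h_u+H_0^1(\Omega(u))$ as a set of functions on $Z$. By Dirichlet's principle,
\begin{equation}\label{J}
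\J(u):=-E_e(u)=\min_{\theta\in\A(u)}\frac12\int_Z\sigma_u|\nabla\theta|^2\,\rd(x,z)\,,
\end{equation}
and $\psi_u$ is the only minimizer. Truncating at $\pm\|\zeta\|_\infty$ preserves $\A(u)$ and does not increase the integral, whence
\begin{equation}\label{max}
|\psi_u|\le\|\zeta\|_\infty\,.
\end{equation}
If $v\in H^1(D)\cap C(\bar D)$ vanishes on $\partial D$, then $h_v-h_0\in H^1(Z)\cap C(\bar Z)$ has bounded support and vanishes on $\partial Z$. Thus $h_v-h_0\in H_0^1(Z)$. In addition,
\begin{equation}\label{hv}
\int_\R|\nabla h_v(x,z)|^2\,\rd z=\|\zeta'\|_{L_2(\R)}^2\big(1+|\nabla v(x)|^2\big)\quad\text{for a.e. }x\in D\,.
\end{equation}
We begin with a description of $\A(u)$ that is convenient for building competitors.

\begin{lemma}\label{L1}
Let $u\in\So$. Then $\theta\in\A(u)$ if and only if $\theta-h_0\in H_0^1(Z)$, $\theta=0$ a.e. in $\{z<-H\}$, and $\theta=V$ a.e. in $\{z>u(x)+d\}$.
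\end{lemma}

\begin{proof}
The conditions are clearly necessary. If they hold, then $\chi:=\theta-h_u$ belongs to $H_0^1(Z)$ and vanishes a.e. outside $\Omega(u)$. Put $z_0:=-H+d/2$ and $\chi_\lambda(x,z):=\chi(x,z_0+\lambda(z-z_0))$ for $\lambda>1$. Then $\chi_\lambda\in H_0^1(Z)$ vanishes a.e. outside the compact set
\[
\{(x,z)\in\bar Z\,:\,-H+\varepsilon\le z\le u(x)+d-\varepsilon\}\,,\qquad\varepsilon:=\frac d2\Big(1-\frac1\lambda\Big)\,.
\]
Choose $\eta\in C_c^\infty(\R^{n+1})$ equal to $1$ on this set and supported in $\{-H<z<u(x)+d\}$. Multiplication by $\eta$ maps $C_c^\infty(Z)$ into $C_c^\infty(\Omega(u))$, so $\chi_\lambda=\eta\chi_\lambda\in H_0^1(\Omega(u))$. Since $\chi_\lambda\to\chi$ in $H^1(Z)$ as $\lambda\to1$, we get $\chi\in H_0^1(\Omega(u))$.
\end{proof}

The competitor $h_u$ in \eqref{J} only gives a quadratic bound on $\J$. A better one ignores the part of the plate that is bent upwards.

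\begin{lemma}\label{L2}
For all $u\in\So$, we have $0\le\J(u)\le c\big(1+\|\Delta u\|_{L_2(D)}\big)$.
\end{lemma}

\begin{proof}
Set $v:=\min\{u,0\}$. As $-H\le v\le u$, Lemma~\ref{L1} shows that $h_v\in\A(u)$. Moreover,
\[
\int_D|\nabla v|^2\,\rd x=\int_D\nabla u\cdot\nabla v\,\rd x=-\int_Dv\,\Delta u\,\rd x\le H|D|^{1/2}\|\Delta u\|_{L_2(D)}\,.
\]
The claim follows from \eqref{J} and \eqref{hv}.
\end{proof}

The next lemma is a $\Gamma$-convergence argument, as used for $n=1$ in \cite{ARMA20,LW21}.

\begin{lemma}\label{L3}
If $u_k,u\in\So$ and $u_k\rightharpoonup u$ in $H^2(D)$, then $\J(u_k)\to\J(u)$ and $\|\psi_{u_k}-\psi_u\|_{L_2(Z)}\to0$.
\end{lemma}

\begin{proof}
Since $u_k\to u$ uniformly and in $H^1(D)$, we have $\sigma_{u_k}\to\sigma_u$ a.e. and $\nabla h_{u_k}\to\nabla h_u$ in $L_2(Z)$. Given $\varphi\in C_c^\infty(\Omega(u))$, the function $h_{u_k}+\varphi$ lies in $\A(u_k)$ for large $k$. Inserting it in \eqref{J} and using the density of such $\varphi$ in $H_0^1(\Omega(u))$, we find $\limsup\J(u_k)\le\J(u)$.

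The functions $\psi_{u_k}-h_0$ are thus bounded in $H_0^1(Z)$, and they vanish outside a fixed bounded set. Any subsequence has a further subsequence converging to some $\theta-h_0$ weakly in $H_0^1(Z)$, strongly in $L_2(Z)$, and a.e. By Lemma~\ref{L1}, $\theta\in\A(u)$. Along this subsequence, $\sqrt{\sigma_{u_k}}\nabla\psi_{u_k}\rightharpoonup\sqrt{\sigma_u}\nabla\theta$ in $L_2(Z)$, so that
\[
\J(u)\le\frac12\int_Z\sigma_u|\nabla\theta|^2\,\rd(x,z)\le\liminf\J(u_k)\le\limsup\J(u_k)\le\J(u)\,.
\]
Hence $\theta=\psi_u$, and both assertions follow.
\end{proof}

We finally quantify the effect of a localized modification of $u$. The point is that a ball of radius $\rho$ in $\R^3$ has capacity of order $\rho$. Below, $B_r(x_0)$ denotes an open disc in $\R^2$.

\begin{proposition}\label{P1}
Let $n=2$, $\kappa>0$, $x_0\in\bar D$, and $r\in(0,1]$. If $u,v\in\So$ have $H^2(D)$-norms at most $\kappa$ and coincide outside $B_r(x_0)$, then
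\[
|\J(u)-\J(v)|\le c(\kappa)\,r^{1/4}\,.
\]
\end{proposition}

\begin{proof}
The functions $u$ and $v$ are bounded by $c(\kappa)$ in $C^{1/2}(\R^2)$ and agree on $\partial B_r(x_0)$. On $B_r(x_0)$, both therefore differ from $u(x_0)$ by at most $c(\kappa)r^{1/2}$. Consequently, there is $\rho=c(\kappa)r^{1/2}$ such that the region between the graphs of $u$ and $v$ lies in the three-dimensional ball of radius $\rho$ centered at $(x_0,u(x_0))$. The region between the graphs of $u+d$ and $v+d$ then lies in the ball of radius $\rho$ centered at $(x_0,u(x_0)+d)$.

Let $\eta:\R^3\to[0,1]$ be a Lipschitz function with $|\nabla\eta|\le1/\rho$ which equals $1$ on these two balls and vanishes outside the concentric balls of radius $2\rho$. Define
\[
\theta:=(1-\eta)\psi_v+\eta h_u\,.
\]
Then $\theta-h_0\in H_0^1(Z)$ and $\theta=0$ for $z<-H$. If $z>u(x)+d$, then $h_u=V$, and either $z>v(x)+d$, so that $\psi_v=V$, or $\eta=1$. In both cases $\theta=V$, and Lemma~\ref{L1} gives $\theta\in\A(u)$. Also, $\sigma_u=\sigma_v$ a.e. in $\{\eta<1\}$. From
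\[
\nabla\theta=(1-\eta)\nabla\psi_v+\eta\nabla h_u+(h_u-\psi_v)\nabla\eta
\]
and \eqref{max}, we infer that
\[
\sqrt{\J(u)}\le\sqrt{\J(v)}+c\|\eta\nabla h_u\|_{L_2(Z)}+c\|\nabla\eta\|_{L_2(\R^3)}\,.
\]
Now $\|\nabla\eta\|_{L_2(\R^3)}^2\le c\rho$, while \eqref{hv} and H\"older's inequality give
\[
\|\eta\nabla h_u\|_{L_2(Z)}^2\le c\int_{B_{2\rho}(x_0)}\big(1+|\nabla u|^2\big)\,\rd x\le c\big(\rho^2+\rho\|\nabla u\|_{L_4(D)}^2\big)\le c(\kappa)\rho\,.
\]
Thus $\sqrt{\J(u)}\le\sqrt{\J(v)}+c(\kappa)r^{1/4}$. Exchanging $u$ and $v$ and using Lemma~\ref{L2} completes the proof.
\end{proof}

\section{Regularity of Minimizers}\label{S3}

For $\alpha\in(0,1)$, let $\Sa$ be the set of those $u\in\So$ whose extension by zero belongs to $C^{1+\alpha}(\R^n)$. Note that $u$ and $\nabla u$ then vanish on $\partial D$. If $n=1$, then $\So=\bar{\mathcal{S}}_0^{1/2}$. If $n=2$, such regularity has to come from minimality.

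\begin{theorem}\label{T2}
Let $n=2$. Every local minimizer $u$ of $E$ on $\So$ belongs to $\Sa$ for some $\alpha\in(0,1)$.
\end{theorem}

\begin{proof}
Constants in this proof may depend on $u$, but not on $x_0$ or $r$. Put
\[
\Phi(x_0,r):=\int_{B_r(x_0)}|\nabla^2u|^2\,\rd x\,.
\]
Let $r_0\in(0,1]$ be small. We call a disc $B_r=B_r(x_0)$ \emph{admissible} if $r\le r_0$ and either $B_r\subset D$ or $x_0\in\partial D$. For such a disc, let $\mathcal{R}:=B_r\setminus\bar B_{r/2}$.

\smallskip\noindent\emph{Step 1: An affine function above the obstacle.} We claim that there is an affine function $\ell$ with $\ell\ge-H$ in $B_r$, with $\ell=0$ if $x_0\in\partial D$, and such that
\begin{equation}\label{ell}
\|u-\ell\|_{L_\infty(\mathcal{R})}+\|\nabla(u-\ell)\|_{L_2(\mathcal{R})}\le c\,r\,\|\nabla^2u\|_{L_2(\mathcal{R})}\,.
\end{equation}
Suppose first that $B_r\subset D$. Two applications of the Poincar\'e--Wirtinger inequality on the annulus, the embedding of $H^2$ in $L_\infty$, and scaling provide an affine function $\ell_0$ satisfying \eqref{ell}. Then $\ell:=\ell_0+\|u-\ell_0\|_{L_\infty(\mathcal{R})}$ also satisfies \eqref{ell}, and $\ell\ge u\ge-H$ in $\mathcal{R}$. Since $B_r$ is the convex hull of $\mathcal{R}$, we have $\ell\ge-H$ in all of $B_r$.

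If $x_0\in\partial D$, the exterior cone property gives $|\mathcal{R}\setminus\bar D|\ge c|\mathcal{R}|$ for $r_0$ small. Both $u$ and $\nabla u$ vanish on $\mathcal{R}\setminus\bar D$. Poincar\'e's inequality for functions vanishing on a fixed proportion of $\mathcal{R}$ then yields \eqref{ell} with $\ell=0$.

\smallskip\noindent\emph{Step 2: Filling the hole.} Pick $\eta\in C_c^\infty(B_r)$ with $0\le\eta\le1$, $\eta=1$ on $B_{r/2}$, and $r|\nabla\eta|+r^2|\nabla^2\eta|\le c$. By Step~1,
\[
v:=(1-\eta)u+\eta\ell\in\So\,.
\]
We have $v=u$ outside $B_r$ and $\nabla^2v=0$ in $B_{r/2}$. Writing $v=\ell+(1-\eta)(u-\ell)$ and using \eqref{ell}, we obtain
\begin{equation}\label{v}
\int_{B_r}|\nabla^2v|^2\,\rd x\le c\big(\Phi(x_0,r)-\Phi(x_0,r/2)\big)\,.
\end{equation}
In particular, $\|v-u\|_{H^2(D)}^2\le c\,\Phi(x_0,r)$, which tends to zero as $r\to0$, uniformly in $x_0$. For $r_0$ small enough, we thus have $E(u)\le E(v)$ for every admissible disc.

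The stretching terms in $E_m(u)$ and $E_m(v)$ differ by at most
\[
c\int_{B_r}\big(|\nabla u|^2+|\nabla v|^2\big)\,\rd x\le c\,r\big(\|\nabla u\|_{L_4(D)}^2+\|\nabla v\|_{L_4(D)}^2\big)\le c\,r\,,
\]
and the electrostatic terms by at most $c\,r^{1/4}$, according to Proposition~\ref{P1}. Since $\|\Delta\cdot\|_{L_2}=\|\nabla^2\cdot\|_{L_2}$ on $H_0^2(D)$, the inequality $E(u)\le E(v)$ and \eqref{v} lead to
\[
\Phi(x_0,r/2)\le\Phi(x_0,r)\le c_1\big(\Phi(x_0,r)-\Phi(x_0,r/2)\big)+c\,r^{1/4}\,.
\]
With $\lambda:=c_1/(1+c_1)<1$, this becomes
\begin{equation}\label{hole}
\Phi(x_0,r/2)\le\lambda\,\Phi(x_0,r)+c\,r^{1/4}\,.
\end{equation}

\smallskip\noindent\emph{Step 3: Iteration.} Fix $\alpha\in(0,1/8]$ with $4^\alpha\lambda<1$ and set $\phi(x_0,r):=r^{-2\alpha}\Phi(x_0,r)$. By \eqref{hole}, $\phi(x_0,r/2)\le4^\alpha\lambda\,\phi(x_0,r)+c$. We iterate and use the monotonicity of $\Phi$ in $r$ to get
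\begin{equation}\label{iter}
\phi(x_0,s)\le c\big(1+\phi(x_0,r)\big)\,,\qquad0<s\le r\,,
\end{equation}
whenever $B_r(x_0)$ is admissible.

Clearly $\phi(x_0,s)\le c$ for $s\ge r_0$. By \eqref{iter}, $\phi$ is therefore bounded on $\partial D\times(0,\infty)$. Now let $x_0\in\R^2\setminus\partial D$ and $r:=\min\{\delta(x_0),r_0\}$. If $s\ge r$, then either $s\ge r_0$ or $B_s(x_0)\subset B_{2s}(y)$ for some $y\in\partial D$, so that $\phi(x_0,s)\le c$. If $s<r$, the same bound follows from \eqref{iter} when $x_0\in D$, and $\phi(x_0,s)=0$ when $x_0\notin\bar D$. Altogether,
\[
\int_{B_s(x_0)}|\nabla^2u|^2\,\rd x\le c\,s^{2\alpha}\,,\qquad x_0\in\R^2\,,\ s>0\,.
\]
Morrey's Dirichlet growth theorem \cite[Theorem~7.19]{GT01} gives $\nabla u\in C^\alpha(\R^2)$.
\end{proof}

\section{Shape Derivative of the Electrostatic Energy}\label{S4}

Let again $n\in\{1,2\}$. We fix $\alpha\in(0,1)$ and set $\gamma:=\alpha/(2+2\alpha)$. Our aim is to differentiate $E_e$ along segments in $\Sa$, whose end points may both touch the ground plate.

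\begin{theorem}\label{T3}
Let $u\in\Sa$. Then $g(u)\in C^\gamma_{loc}(D)$ and $\delta^2g(u)\in L_\infty(D)$. If $D$ is regular, then $g(u)\in C^\gamma(\bar D)$. For every $w\in\Sa$,
\begin{equation}\label{der}
\lim_{t\to0^+}\frac{E_e(u+t(w-u))-E_e(u)}{t}=\int_Dg(u)(w-u)\,\rd x\,.
\end{equation}
\end{theorem}

The theorem will be deduced from Lemma~\ref{L4} and Proposition~\ref{P3} below. We rely on the following estimate, which originates in \cite{LV00,LN03} and which we quote in the local form given by Kim and Shin. Here $Q_R$ denotes an open cube in $\R^{n+1}$ with a fixed center and side $2R$, and points are written $(x,s)$.

\begin{proposition}{\bf\cite[Corollary~1.8]{KS23}}\label{P2}
Let $R\in(0,1]$ and $K\ge1$. Let $Q_{3R}$ be divided into layers by the graphs $s=\varphi_j(x)$ of functions $\varphi_1\le\dots\le\varphi_m$ with $\|\nabla\varphi_j\|_{C^\alpha}\le K$. Suppose that the matrix field $A$ satisfies $A\xi\cdot\xi\ge|\xi|^2/K$, that $A$ and the vector field $F$ have $C^\alpha$-norms at most $K$ on each layer, and that $|f|\le K$. If $\chi\in H^1(Q_{3R})$ satisfies $|\chi|\le K$ and
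\begin{equation}\label{lin}
\dv(A\nabla\chi)=f+\dv F
\end{equation}
weakly in $Q_{3R}$, then, for each layer $\Lambda$,
\[
R\,\|\nabla\chi\|_{L_\infty(Q_R)}+R^{1+\gamma}[\nabla\chi]_{C^\gamma(\Lambda\cap Q_R)}\le c(K,\alpha,m)\,.
\]
\end{proposition}

It is essential that the graphs may touch. In \cite{KS23} the result is stated for $f=0$ and in terms of the mean of $|\nabla\chi|^2$ over $Q_{2R}$. Caccioppoli's inequality bounds this mean by $c(K)R^{-2}$. A bounded $f$ is absorbed in $F$ by adding the gradient of its Newtonian potential, which belongs to $C^\alpha$.

\begin{lemma}\label{L4}
Let $u\in\Sa$ with $\|u\|_{C^{1+\alpha}(\R^n)}\le\kappa$, and let $D'$ be open with $\overline{D'}\subset D$. Then $\delta|\nabla\psi_u|\le c(\kappa)$ in $\Omega(u)$ and
\[
\|\nabla\psi_{u,i}\|_{C^\gamma(\Omega_i(u)\cap(D'\times\R))}\le c(\kappa,D')\,,\qquad i=1,2\,.
\]
If $D$ is regular, one may take $D'=D$. Moreover, if $(u_k)$ is a sequence in $\Sa$ which is bounded in $C^{1+\alpha}(\R^n)$ and converges to $u$ in $H^2(D)$, then $g(u_k)\to g(u)$ locally uniformly in $D$.
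\end{lemma}

\begin{proof}
\emph{Step 1: Flattening.} Set $b:=H+d+u\ge d$. The change of variables $z=-H+s\,b(x)$ maps $D\times(0,1)$ onto $\Omega(u)$. It is bounded in $C^{1+\alpha}$, together with its inverse, by $c(\kappa)$. The graph of $u$ becomes the graph of $\omega:=(H+u)/b\in[0,1)$. Since
\[
-\dv(\sigma_u\nabla h_u)=-\sigma_2\zeta''(z-u+1)+\dv\big(\sigma_2\zeta'(z-u+1)(\nabla u,0)\big)\,,
\]
the function $\chi(x,s):=(\psi_u-h_u)(x,-H+s\,b(x))$ belongs to $H_0^1(D\times(0,1))$ and solves \eqref{lin} with
\[
A=\tilde\sigma\begin{pmatrix}b\,I&-s\nabla u\\-s(\nabla u)^T&(1+s^2|\nabla u|^2)/b\end{pmatrix}\,,\qquad
F=\sigma_2\,\zeta'\,\big(b\nabla u,-s|\nabla u|^2\big)\,,
\]
and $f=-\sigma_2b\,\zeta''$. Here $\zeta'$ and $\zeta''$ are evaluated at $1-H-u+sb$, while $\tilde\sigma=\sigma_1$ for $s<\omega$ and $\tilde\sigma=\sigma_2$ for $s>\omega$. By \eqref{max}, $|\chi|\le2\|\zeta\|_\infty$.

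\smallskip\noindent\emph{Step 2: Reflections.} Suppose that a solution to \eqref{lin} on one side of a hyperplane vanishes on that hyperplane. Then its odd extension solves \eqref{lin} across the hyperplane, the data at the mirror point being $PAP$, $-PF$, and $-f$, where $P$ is the reflection matrix. Reflecting across $s=0$ and $s=1$, we obtain a solution in $D\times(-1,2)$. The hypotheses of Proposition~\ref{P2} hold with $K=c(\kappa)$ and the five graphs
\[
-\omega\le0\le\omega\le1\le2-\omega\,.
\]
We apply it to the cubes centered at $(x_0,s_0)\in D\times[0,1]$ with $R=\min\{\delta(x_0),1\}/6$. As $\|h_u\|_{C^{1+\alpha}}\le c(\kappa)$, the two asserted estimates follow.

Assume now that $D$ is a planar domain of class $C^3$. Near a boundary point we use the coordinates $x=\Gamma(y_1)+y_2\nu(y_1)$, where $\Gamma$ parametrizes $\partial D$ by arc length and $\nu$ is the inner unit normal. This change of variables is of class $C^2$, and its Jacobian matrix has orthogonal columns. The transformed equation is therefore of the form \eqref{lin}, and the $(y_1,y_2)$-block of its matrix is diagonal. Because $\nabla u=0$ on $\partial D$, the $(y_2,s)$-entries of that matrix, the new field $F$, and $\nabla\omega$ all vanish on $\{y_2=0\}$. A further odd reflection across $\{y_2=0\}$ thus keeps $A$ and $F$ H\"older continuous in each layer, and the even extension of $\omega$ is of class $C^{1+\alpha}$. Proposition~\ref{P2} now applies to cubes of a fixed size centered on $\partial D\times[0,1]$, which gives the estimate with $D'=D$. For an interval or a rectangle, one reflects directly across the end points or the sides, twice near a corner.

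\smallskip\noindent\emph{Step 3: Continuity.} Let $\phi_k(x,y):=\psi_{u_k}(x,u_k(x)+y)$ and $\phi(x,y):=\psi_u(x,u(x)+y)$ for $(x,y)\in D\times(0,d)$. By Lemma~\ref{L3},
\[
\|\phi_k-\phi\|_{L_2(D\times(0,d))}\le\|\psi_{u_k}-\psi_u\|_{L_2(Z)}+\|u_k-u\|_{L_\infty(D)}\|\partial_z\psi_u\|_{L_2(Z)}\longrightarrow0\,.
\]
For every ball $D'$ with $\overline{D'}\subset D$, the sequence $(\phi_k)$ is bounded in $C^{1+\gamma}(\overline{D'}\times[0,d])$ by Step~2. It hence converges to $\phi$ in $C^1(\overline{D'}\times[0,d])$. Since also $\nabla u_k\to\nabla u$ uniformly, \eqref{g} shows that $g(u_k)\to g(u)$ uniformly on $D'$.
\end{proof}

We next treat deflections without contact. We use the transformation from \cite[Section~2]{LW22} and the classical method of domain variations \cite[Chapter~5]{HP05}, arranged so that no second derivatives of $\psi_u$ are needed at the boundary.

\begin{proposition}\label{P3}
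Let $u\in\Sa$ with $\mathcal{C}(u)=\emptyset$, and let $\vartheta\in H_0^2(D)\cap C^{1+\alpha}(\R^n)$. Then
\[
\frac{\rd}{\rd t}E_e(u+t\vartheta)\Big|_{t=0}=\int_Dg(u)\,\vartheta\,\rd x\,.
\]
\end{proposition}

\begin{proof}
Write $\psi=\psi_u$, $\sigma=\sigma_u$, and $e_z:=(0,1)\in\R^n\times\R$. Since $\min u>-H$, the vector field
\[
X_\vartheta(x,z):=\vartheta(x)\min\Big\{1,\frac{z+H}{u(x)+H}\Big\}\,e_z
\]
is Lipschitz continuous on $\overline{\Omega(u)}$. For small $|t|$, the map $\Theta_t:=\mathrm{id}+tX_\vartheta$ is bi-Lipschitz from $\Omega(u)$ onto $\Omega(u+t\vartheta)$. It maps $\Omega_i(u)$ onto $\Omega_i(u+t\vartheta)$, and $h_{u+t\vartheta}\circ\Theta_t=h_u$. Changing variables in \eqref{J} gives
\[
\J(u+t\vartheta)=\min_{\theta\in\A(u)}\frac12\int_{\Omega(u)}\sigma M_t\nabla\theta\cdot\nabla\theta\,\rd(x,z)\,,
\]
where, in $L_\infty(\Omega(u))$,
\[
M_t:=\det(D\Theta_t)\,D\Theta_t^{-1}D\Theta_t^{-T}=I+t\big((\dv X_\vartheta)I-DX_\vartheta-DX_\vartheta^T\big)+O(t^2)\,.
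\]
Let $\theta_t$ be the minimizer. Testing the equations for $\theta_t$ and $\psi$ with $\theta_t-\psi$ shows that $\|\nabla(\theta_t-\psi)\|_{L_2}=O(t)$. Replacing $\theta_t$ by $\psi$ changes the quadratic functional by
\[
\frac12\int_{\Omega(u)}\sigma M_t\nabla(\psi-\theta_t)\cdot\nabla(\psi-\theta_t)\,\rd(x,z)=O(t^2)\,.
\]
Introducing Maxwell's stress tensor $\mathbb{T}:=\sigma\big(\nabla\psi\otimes\nabla\psi-\frac12|\nabla\psi|^2I\big)$, we conclude that
\[
\frac{\rd}{\rd t}E_e(u+t\vartheta)\Big|_{t=0}=\mathcal{I}[\vartheta]:=\int_{\Omega(u)}\mathbb{T}:DX_\vartheta\,\rd(x,z)\,.
\]
As $\mathbb{T}$ is integrable, $\mathcal{I}$ is a continuous linear form with respect to the $W_\infty^1(D)$-norm.

We first compute $\mathcal{I}[\vartheta]$ for a Lipschitz function $\vartheta$ with compact support in $D$. In $\Omega_i(u)$ the function $\psi$ is harmonic, so the restriction $\mathbb{T}_i$ of $\mathbb{T}$ is smooth and divergence free. By Lemma~\ref{L4}, $\mathbb{T}_i$ is continuous up to the upper and lower boundaries of $\Omega_i(u)$ over the support of $\vartheta$. We apply Gauss' theorem between these boundaries shifted inwards by $\varepsilon$, and let $\varepsilon\to0$. Since $X_\vartheta=0$ for $z=-H$ and $X_\vartheta=\vartheta e_z$ on both faces of the plate, the result is
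\begin{equation}\label{gauss}
\mathcal{I}[\vartheta]=\int_D\vartheta\sqrt{1+|\nabla u|^2}\;e_z\cdot\Big[\mathbb{T}_2(x,u+d)\,\nn+(\mathbb{T}_1-\mathbb{T}_2)(x,u)\,\nn\Big]\,\rd x\,.
\end{equation}
On either face,
\[
\mathbb{T}\nn=\sigma\,\partial_\nn\psi\,\nabla_T\psi+\frac\sigma2\big(|\partial_\nn\psi|^2-|\nabla_T\psi|^2\big)\,\nn\,.
\]
On the upper face $\psi=V$, so $\nabla_T\psi=0$ and $\mathbb{T}_2\nn=\frac{\sigma_2}{2}|\nabla\psi_{u,2}|^2\,\nn$. On $\Sigma(u)$, the transmission conditions hold pointwise because $\psi$ is piecewise $C^1$. They read $\nabla_T\psi_{u,1}=\nabla_T\psi_{u,2}$ and $\sigma_1\partial_\nn\psi_{u,1}=\sigma_2\partial_\nn\psi_{u,2}$, and give
\[
(\mathbb{T}_1-\mathbb{T}_2)\nn=-\frac{\js}{2}\Big(|\nabla_T\psi_{u,2}|^2+\frac{\sigma_2}{\sigma_1}|\partial_\nn\psi_{u,2}|^2\Big)\,\nn\,.
\]
Since $\sqrt{1+|\nabla u|^2}\,e_z\cdot\nn=1$, formula \eqref{gauss} reduces to $\mathcal{I}[\vartheta]=\int_Dg(u)\vartheta\,\rd x$.

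For $\vartheta$ as in the statement, we apply this identity to $\vartheta_k:=\vartheta\min\{1,(k\delta-1)_+\}$. From $|\vartheta|\le c\,\delta^{1+\alpha}$ and $|\nabla\vartheta|\le c\,\delta^\alpha$ we get $\vartheta_k\to\vartheta$ in $W_\infty^1(D)$. Moreover, $|g(u)\vartheta_k|\le c\,\delta^{-2}|\vartheta|$ by Lemma~\ref{L4}, and this bound is integrable by \eqref{hardy}. The claim follows by dominated convergence.
\end{proof}

As in \cite{LW22}, states with contact are reached by approximation and the continuity of the force.

\begin{proof}[Proof of Theorem~\ref{T3}]
The properties of $g(u)$ follow from \eqref{g} and Lemma~\ref{L4}. Set $u_t:=u+t(w-u)$ and $\lambda_k:=1-1/k$. The functions $\lambda_ku_t$, $t\in[0,1]$, have empty coincidence sets and are bounded in $C^{1+\alpha}(\R^n)$ uniformly in $k$ and $t$. By Lemma~\ref{L4} and \eqref{hardy}, all the products $g(\lambda_ku_t)(w-u)$ and $g(u_t)(w-u)$ are dominated by the integrable function $c\,\delta^{-2}|w-u|$.

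Proposition~\ref{P3} and Lemma~\ref{L4} then show that $t\mapsto E_e(\lambda_ku_t)$ is continuously differentiable on $[0,1]$, with
\[
E_e(\lambda_ku_t)-E_e(\lambda_ku)=\lambda_k\int_0^t\int_Dg(\lambda_ku_s)(w-u)\,\rd x\,\rd s\,.
\]
We let $k\to\infty$, using Lemma~\ref{L3} on the left and Lemma~\ref{L4} with dominated convergence on the right, and arrive at
\[
E_e(u_t)-E_e(u)=\int_0^t\int_Dg(u_s)(w-u)\,\rd x\,\rd s\,,\qquad t\in[0,1]\,.
\]
The inner integral is continuous in $s$ for the same reasons, and \eqref{der} follows.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S5}

\noindent\emph{Existence.} By Lemma~\ref{L2},
\[
E(u)\ge\frac\beta2\|\Delta u\|_{L_2(D)}^2-c\big(1+\|\Delta u\|_{L_2(D)}\big)\,,\qquad u\in\So\,.
\]
Thus $E$ is bounded from below, and minimizing sequences are bounded in $H_0^2(D)$. The set $\So$ is weakly closed, $E_m$ is weakly lower semicontinuous, and $E_e$ is weakly sequentially continuous by Lemma~\ref{L3}. This proves~(a).

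\smallskip\noindent\emph{The variational inequality.} Let $u_*$ be a local minimizer. Then $u_*\in\Sa$ for some $\alpha\in(0,1)$, by Sobolev embedding if $n=1$ and by Theorem~\ref{T2} if $n=2$. Theorem~\ref{T3} provides the properties of $g(u_*)$ listed in~(b). For $w\in\Sa$ and small $t>0$ we have $E(u_*+t(w-u_*))\ge E(u_*)$. Together with \eqref{der}, this gives \eqref{VI} for $w\in\Sa$.

For an arbitrary $w\in\So$, choose $\varphi_k\in C_c^\infty(D)$ converging to $w$ in $H^2(D)$. Then $\varepsilon_k:=\|\varphi_k-w\|_{L_\infty(D)}\to0$, and the functions $w_k:=H\varphi_k/(H+\varepsilon_k)$ lie in $\Sa$ and converge to $w$ in $H^2(D)$. Both sides of \eqref{VI} are continuous in $w\in H_0^2(D)$, by \eqref{hardy} and the boundedness of $\delta^2g(u_*)$. This proves~(c).

\smallskip\noindent\emph{Third derivatives.} It remains to show that $u_*\in H^3_{loc}(D)$. We use difference quotients, as Frehse \cite{Fr71} did for the biharmonic obstacle problem. By \eqref{VI}, the distribution
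\[
\mu:=\beta\Delta^2u_*-\big(\tau+a\|\nabla u_*\|_{L_2(D)}^2\big)\Delta u_*+g(u_*)
\]
is non-negative and vanishes in $D\setminus\mathcal{C}(u_*)$. It is therefore a finite measure supported in the compact subset $\mathcal{C}(u_*)$ of $D$. Interior elliptic regularity gives $u_*\in H^4_{loc}(D\setminus\mathcal{C}(u_*))$.

Let $\eta\in C_c^\infty(D)$ be non-negative and equal to $1$ near $\mathcal{C}(u_*)$, and put $U:=\eta(u_*+H)\in H^2(\R^n)$. Then $\beta\Delta^2U=\mu+f$ with $f\in L_2(\R^n)$. Since $H^2(\R^n)$ embeds in the bounded continuous functions, we may test this equation with
\[
W:=2U-U(\cdot+y)-U(\cdot-y)\,,\qquad y\in\R^n\,.
\]
As $U\ge0$ in $\R^n$ and $U=0$ on $\mathcal{C}(u_*)$, we have $W\le0$ on the support of $\mu$. Hence
\[
\beta\|\Delta U(\cdot+y)-\Delta U\|_{L_2(\R^n)}^2=\int W\,\rd\mu+\int fW\,\rd x\le|y|^2\|f\|_{L_2(\R^n)}\|\nabla^2U\|_{L_2(\R^n)}\,.
\]
So $\Delta U\in H^1(\R^n)$ and $U\in H^3(\R^n)$. Therefore $u_*$ is of class $H^3$ near $\mathcal{C}(u_*)$ as well, which completes the proof of~(b). \qed

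\begin{thebibliography}{99}

\bibitem{Fr71} J.~Frehse, \emph{Zum Differenzierbarkeitsproblem bei Variationsungleichungen h\"oherer Ordnung}, Abh. Math. Sem. Univ. Hamburg, 36 (1971), pp.~140--149.

\bibitem{GT01} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{Gr85} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{HP05} A.~Henrot and M.~Pierre, \emph{Variation et optimisation de formes}, Springer, Berlin, 2005.

\bibitem{KS23} Y.~Kim and P.~Shin, \emph{Gradient type estimates for linear elliptic systems from composite materials}, J. Korean Math. Soc., 60 (2023), pp.~635--682. Numbering as in arXiv:2206.07880.

\bibitem{LNW22} Ph.~Lauren\c{c}ot, K.~Nik, and Ch.~Walker, \emph{Energy minimizers for an asymptotic MEMS model with heterogeneous dielectric properties}, Calc. Var. Partial Differential Equations, 61 (2022). arXiv:2003.14000.

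\bibitem{LW16} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{On a three-dimensional free boundary problem modeling electrostatic MEMS}, Interfaces Free Bound., 18 (2016). arXiv:1506.00397.

\bibitem{LW18} \bysame, \emph{Heterogeneous dielectric properties in models for microelectromechanical systems}, SIAM J. Appl. Math., 78 (2018). arXiv:1707.01323.

\bibitem{ARMA20} \bysame, \emph{Shape derivative of the Dirichlet energy for a transmission problem}, Arch. Ration. Mech. Anal., 237 (2020). arXiv:1901.07257.

\bibitem{LW20} \bysame, \emph{Stationary solutions to a nonlocal fourth-order elliptic obstacle problem}, arXiv:2003.01396.

\bibitem{LW21} \bysame, \emph{$H^2$-regularity for a two-dimensional transmission problem with geometric constraint}, arXiv:2103.07301.

\bibitem{LW22} \bysame, \emph{Stationary states to a free boundary transmission problem for an electrostatically actuated plate}, arXiv:2202.10210.

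\bibitem{LN03} Y.~Y. Li and L.~Nirenberg, \emph{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math., 56 (2003), pp.~892--925.

\bibitem{LV00} Y.~Y. Li and M.~Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal., 153 (2000), pp.~91--151.

\bibitem{Nik21} K.~Nik, \emph{On a free boundary model for three-dimensional MEMS with a hinged top plate I: Stationary case}, arXiv:2103.06772.

\bibitem{Wi71} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math., 5 (1971), pp.~299--308.

\end{thebibliography}

\end{document}
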